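# Bounds on Magnetic Couplings in Heavy Hadron Chiral Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long distance magnetic coupling $\beta$ of a static heavy meson is bounded in terms of its axial coupling $g_1$ and its light quark charge form factor. The simplest form of the bound is $g_1^2+3\beta^2/2\langle r^2\rangle\le 1$. It follows from null plane current algebra in planar QCD with all sea quark loops retained, so its corrections are of order $1/N_c^2$. It lowers the previous ceiling on $\beta^2$ by a factor of 2.6 and is nearly saturated by charm data. With present estimates of the radii, we find leading order upper limits of 0.59, 0.19 and 0.14 keV for the $B^{*+}$, $B^{*0}$ and $B_s^*$ widths.

---

Heavy Hadron Chiral Perturbation Theory governs the soft interactions of hadrons with one heavy quark [1]. Photons were added to it by Cho and Georgi [2] and by others [3,4]. The heavy quark part of an $M1$ amplitude is fixed by symmetry, while the light part involves free constants $c_H$, $c_S$ and $c_{ST}$. Ref. [2] fitted $c_H$ and the axial coupling $g_1$ to $D^*$ branching ratios, found $g_1^2=0.34\pm0.48$, and predicted the $D^*$ and $B^*$ widths.

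Since then $g_1$ has been measured for charm [5] and computed in the static limit [6]. The $B^*$ widths remain unmeasured. Chiral predictions for them take the magnetic coupling from charm or from the quark model [7,8], and light cone sum rules reach about 30% accuracy [9]. The best constraint we know that uses neither charm nor a model follows from the large $N_c$ sum rules of Chow and Pirjol [10]. With $\beta$ the magnetic coupling and $\langle r^2\rangle$ the light quark charge radius, these imply two separate conditions:

$$
g_1^2\le1,\qquad \beta^2\le\tfrac43\langle r^2\rangle . \tag{1}
$$

In this letter, we replace (1) by a stronger inequality that ties the two couplings together and holds to all orders in the planar pion cloud. We then use it to limit the radiative widths.

We first recall the quantities involved. The rate for a vector meson with light flavor $i$ to emit a photon of energy $k$ is [2,3]

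$$
\Gamma(P_i^*\to P_i\gamma)=\frac{\alpha}{3}\frac{M_P}{M_{P^*}}\,\mu_i^2k^3,\qquad 
\mu_i=\frac{\mathcal Q_Q}{m_Q}+\mathcal Q_i\beta_i+\delta_i . \tag{2}
$$

Here $\beta_i$ comes from the photon coupling to the valence quark line and includes all chiral loops. In the chiral limit it equals $4c_H/\Lambda_\chi$. The term $\delta_i$ comes from the coupling to sea quarks. It vanishes in the $SU(3)$ limit, and isospin alone removes it from $\mu_u-\mu_d$.

We place a static antiquark at the origin. The light degrees of freedom then have ground states $|k,s\rangle$ with flavor $k$ and spin $s=\pm\frac12$. Consider the flavor nonsinglet currents $V^\mu$ and $A^\mu$ that connect degenerate quarks of nonzero mass. Rotations, parity and time reversal restrict their matrix elements to the spin matrices

$$
\begin{aligned}
\langle V^0\rangle&=w_E(r), &\langle \mathbf V\rangle&=\tfrac12\nabla\times[\boldsymbol\sigma\, w_M(r)],\\
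\langle A^0\rangle&=0, &\langle \mathbf A\rangle&=\boldsymbol\sigma\, w_A(r)+\nabla(\boldsymbol\sigma\cdot\nabla)\,w_P(r).
\end{aligned} \tag{3}
$$

The volume integrals of $w_E$, $w_M$ and $w_A$ are $1$, $\beta$ and $g_1$. The Fourier transform of $w_E$ is the charge form factor $G_E(Q^2)=1-Q^2\langle r^2\rangle/6+\cdots$.

Next we smear the right handed current over the null plane $t=-z$ with a function of the transverse position $\mathbf b$:

$$
E_{ij}[\phi]=\int d^2b\,dz\;\phi(\mathbf b)\,\bar q_i(\gamma^0+\gamma^3)\frac{1+\gamma_5}{2}q_j\Big|_{t=-z}. \tag{4}
$$

These operators transfer momenta with $q^2=-\mathbf q_\perp^2\le0$, so for $i\ne j$ they annihilate the vacuum. They satisfy $E_{ij}[\phi]^\dagger=E_{ji}[\phi^*]$ and, for any quark mass, the current algebra [11]

$$
\big[E_{12}[\phi],E_{21}[\phi']\big]=E_{11}[\phi\phi']-E_{22}[\phi\phi'] . \tag{5}
$$

Integrating (3) over $z$ removes $w_P$ and gives

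$$
\begin{aligned}
\langle 1,s'|E_{11}[\phi]-E_{22}[\phi]|1,s\rangle&=\int d^2b\,\phi(\mathbf b)\,\rho_{s's}(\mathbf b),\\
\rho&=\tfrac12\big[\rho_E+\sigma_3\,\rho_A-\boldsymbol\sigma\cdot(\hat{\mathbf z}\times\hat{\mathbf b})\,\rho_M\big],
\end{aligned} \tag{6}
$$

where $\rho_{E,A}=\int dz\,w_{E,A}$ and $\rho_M=-\frac12\frac{d}{db}\int dz\,w_M$. The couplings are moments of these densities:

$$
\int d^2b\,\rho_E=1,\quad \int d^2b\,b^2\rho_E=\tfrac23\langle r^2\rangle,\quad \int d^2b\,\rho_A=g_1,\quad \int d^2b\,b\,\rho_M=\beta . \tag{7}
$$

The last relation follows from one integration by parts.

The matrix $\rho$ counts quarks minus antiquarks, so it need not be positive. Its isovector analogue for the nucleon certainly is not, since $g_A>1$. We now show that it is positive for a heavy meson in the Veneziano limit. There the number of colors $N$ and the number $n$ of flavors degenerate with the valence quark grow together.¹ We make two standard assumptions.

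(i) Flavor nonsinglet sum rules obtained by inserting intermediate states into (5) need no subtraction and converge uniformly in $N$. This is the usual hypothesis behind the Adler–Weisberger and Cabibbo–Radicati sum rules used in ref. [10]. Nonsinglet Regge exchange makes the integrands fall roughly as $\omega^{-3/2}$.

(ii) Topological counting holds [12]. Each handle costs $1/N^2$, each closed quark loop of specified flavor costs $1/N$, and loops summed over flavor cost nothing.

For a two-component test function $\phi_s(\mathbf b)$ and $i\neq j$, define

$$
|ij;k;\phi\rangle=\sum_sE_{ij}[\phi_s]\,|k,s\rangle . \tag{8}
$$

Let $H$ measure energy above the ground state. The overlap of two such states has six flavor indices, which $U(n)$ symmetry allows to be paired in six ways. Three pairings contain $\delta_{ij}$ or $\delta_{i'j'}$ and vanish. Therefore

$$
\langle i'j';k';\phi'|\,\delta(\omega-H)\,|ij;k;\phi\rangle
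=F\,\delta_{ii'}\delta_{jk}\delta_{j'k'}+X\,\delta_{jj'}\delta_{ik'}\delta_{ki'}+Z\,\delta_{jj'}\delta_{ii'}\delta_{kk'}, \tag{9}
$$

where $F$, $X$ and $Z$ are $\omega$-dependent hermitian forms in $(\phi',\phi)$.

Now evaluate

$$
\sum_{s,s'}\langle k,s'|\big[E_{12}[\phi^*_{s'}],E_{21}[\phi_s]\big]|k,s\rangle
$$

for $k=1$, and subtract its value for $k=3$. The first operator ordering gives $F+Z$ for $k=1$ and $Z$ for $k=3$. The second gives $X+Z$ and $Z$, with the test functions crossed. The flavor singlet exchange $Z$ thus cancels. The right side of (5) has no expectation value for $k=3$, so

$$
\int d^2b\;\phi^\dagger\rho\,\phi=\int d\omega\,\Big[F(\phi,\phi)-\sum_{s,s'}X(\phi_s^*e_{s'},\,\phi_{s'}^*e_s)\Big]. \tag{10}
$$

Here $e_s$ are the basis spinors, and the integral includes the elastic term at $\omega=0$.

The operator $\delta(\omega-H)$ is positive. Its expectation value in $\sum_{j\ne2}|2j;j;\phi\rangle$ is $(n-1)^2F+(n-1)Z$. In $|13;2;\phi\rangle\pm|23;1;\phi\rangle$ it is $2Z\pm2X$. Hence, as quadratic forms and for every $N$,

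$$
F\ge-\frac{Z}{n-1},\qquad -Z\le X\le Z . \tag{11}
$$

In $F$, both currents attach to the valence line, and $F$ is of order one. In $Z$, the flavor indices of the two currents are contracted with each other, so the currents lie on a separate quark loop of specified flavor. That loop must be joined to the meson by gluons, because (4) annihilates the vacuum. By (ii), $Z=O(1/N)$.

Eq. (11) then forces $F\ge0$ and $X(\phi,\phi)=0$ in the planar limit. A hermitian form that vanishes on the diagonal vanishes identically, so the crossed term in (10) disappears too. By (i) we may take the limit under the integral. The left side of (10) is therefore nonnegative for every $\phi$, and both eigenvalues of $\rho(\mathbf b)$ are nonnegative:

$$
\rho_E(b)\ge\sqrt{\rho_A(b)^2+\rho_M(b)^2}. \tag{12}
$$

Inequalities of this form were found by Burkardt and Pobylitsa for quarks and antiquarks separately at fixed momentum fraction, and Burkardt took their moments in $b$ [13]. Their use for valence differences is an additional assumption in nucleon fits [14]. Eqs. (9)–(11) supply the missing step for heavy mesons, so that (12) constrains ordinary form factors.²

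The bound on $\beta$ now follows quickly. For any $\lambda>0$, the Schwarz inequality and (12) give $\lambda|\rho_A|+b|\rho_M|\le\rho_E\sqrt{\lambda^2+b^2}$. Integrating with (7), we obtain

$$
\lambda|g_1|+|\beta|\le\int d^2b\,\rho_E\sqrt{\lambda^2+b^2}. \tag{13}
$$

The right side can be expressed through $G_E=\int d^2b\,\rho_EJ_0(Qb)$ by means of

$$
\sqrt{\lambda^2+b^2}-\lambda=\int_0^\infty\frac{dQ}{Q^2}\,(1+\lambda Q)\,e^{-\lambda Q}\,[1-J_0(Qb)] . \tag{14}
$$

To verify (14), note that both sides vanish as $\lambda\to\infty$. Their $\lambda$ derivatives agree because $\int_0^\infty dQ\,e^{-\lambda Q}J_0(Qb)=(\lambda^2+b^2)^{-1/2}$. We thus arrive at our main result:

$$
\boxed{\;|\beta|\le\lambda\,(1-|g_1|)+\int_0^\infty\frac{dQ}{Q^2}\,(1+\lambda Q)\,e^{-\lambda Q}\,\big[1-G_E(Q^2)\big]\quad\text{for all }\lambda>0.\;} \tag{15}
$$

A version that needs only the radius is also useful. Since $\rho_E$ is a probability density, the right side of (13) is at most $(\lambda^2+\frac23\langle r^2\rangle)^{1/2}$. Large $\lambda$ gives $g_1^2\le1$. The best choice is $\lambda^2=\frac23\langle r^2\rangle g_1^2/(1-g_1^2)$, which yields

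$$
\boxed{\;g_1^2+\frac{3\beta^2}{2\langle r^2\rangle}\le1.\;} \tag{16}
$$

This lowers the ceiling (1) on $\beta^2$ by the factor $2/(1-g_1^2)$, whatever the radius.

Three features of these bounds deserve comment. First, nonsinglet form factors involve no closed loop of specified flavor. They consequently differ from their planar values only at order $1/N^2$, and (15) and (16) have no $1/N$ correction.

Second, (15) cannot be improved using the current algebra, $G_E$ and $g_1$ alone. Given $\rho_E\ge0$, take $(\rho_A,\rho_M)=\rho_E\,(\lambda,b)/\sqrt{\lambda^2+b^2}$. This gives equality in (13), and varying $\lambda$ produces every $g_1$ between 0 and 1. These densities are realized by a single quark whose right handed wave function is $\rho^{1/2}(\mathbf b)$ and whose left handed one is its mirror image. The operators (4) act on it by multiplication and obey (5).

The constant in (16) is also optimal. A weakly bound Dirac particle has $\beta\simeq1/m$ and $1-g_1^2\simeq2\langle p^2\rangle/3m^2$. Eq. (16) then becomes the uncertainty relation $\langle r^2\rangle\langle p^2\rangle\ge\frac94$, which an oscillator saturates.

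Third, (12) can be checked against the pion cloud. At one loop the spectral functions are those of a static nucleon [16] with $g_A\to g_1$. For $m_\pi^2\ll t\ll\Lambda_\chi^2$ and $f\simeq92$ MeV, they are

$$
\mathrm{Im}\,G_E=\frac{(1+5g_1^2)\,t}{96\pi f^2},\qquad \mathrm{Im}\,G_M=\frac{g_1^2\sqrt t}{32f^2},
$$

where $G_M$ is the transform of $w_M$. Folding them with $K_0(\sqrt t\,b)/2\pi^2$ gives

$$
\rho_E=\frac{1+5g_1^2}{24\pi^3f^2b^4},\qquad \rho_M=\frac{3g_1^2}{128\pi f^2b^4}. \tag{17}
$$

The axial density has no two-pion tail. For $g_1^2\le1$, the ratio $\rho_M/\rho_E$ is at most $3\pi^2/32=0.93$, in agreement with (12).

The bound carries over to sextet baryons, though with less accuracy. Following the idea of Corrigan and Ramond [17], we put the static quark in the conjugate two-index antisymmetric color representation, which is a triplet for $N=3$. The baryon then has two light quarks for every $N$. For distinct flavors its correlator is proportional to

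$$
\big\langle \mathrm{Tr}(WS_1)\,\mathrm{Tr}(WS_2)-\mathrm{Tr}(WS_1WS_2)\big\rangle , \tag{18}
$$

where $W$ is the static antiquark Wilson line, $S_{1,2}$ are light propagators, and the traces run over color.

The second term in (18) is smaller by $1/N$. The first factorizes into two meson correlators, with or without a current inserted on a light line. The light magnetic moment operator is therefore $\frac12e\beta(\mathcal Q_a\boldsymbol\sigma_a+\mathcal Q_b\boldsymbol\sigma_b)$. This is the quark model operator, whose rates are known [4]:

$$
\begin{aligned}
\Gamma(S^*\to S\gamma)&=\frac{4\alpha}{9}\frac{M_S}{M_{S^*}}\Big[\frac{\mathcal Q_Q}{m_Q}-\frac{\mathcal Q_a+\mathcal Q_b}{2}\beta\Big]^2k^3,\\
\Gamma(S^{(*)}\to T\gamma)&=\frac{\alpha}{3}\frac{M_T}{M_{S^{(*)}}}(\mathcal Q_a-\mathcal Q_b)^2\beta^2k^3 .
\end{aligned} \tag{19}
$$

Comparison with the rates of ref. [2] gives $|c_{ST}|=2|c_S|=4|c_H|$. Up to $O(1/N)$ corrections, (15) and (16) thus limit all three long distance couplings.

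We now turn to numbers. Static lattice calculations give $g_1=0.492\pm0.029$ and $0.449\pm0.051$ in the chiral limit [6]. The simulated values at larger quark masses are higher, so using these numbers weakens our bounds slightly.

For the nonstrange radius we adopt the vector dominance estimate of ref. [10], $\langle r^2\rangle=6(m_\rho^{-2}+m_{\rho'}^{-2})\simeq0.50\ \mathrm{fm}^2$. For the strange radius, two-flavor static lattice results are available [18]. They are $23.2(3)a^2$ and $27.7(5)a^2$, with $a\simeq0.1$ fm, at pseudoscalar masses of 761 and 563 MeV. We take the larger one.

Because the radii are uncertain, we evaluate everything for two sets of inputs. The second enlarges both radii by about 20% and uses the smaller axial coupling:

$$
\begin{aligned}
\text{I}:&\quad g_1=0.49, &\langle r^2\rangle_{u,d}&=0.50\ \mathrm{fm}^2, &\langle r^2\rangle_s&=0.28\ \mathrm{fm}^2,\\
\text{II}:&\quad g_1=0.45, &\langle r^2\rangle_{u,d}&=0.60\ \mathrm{fm}^2, &\langle r^2\rangle_s&=0.34\ \mathrm{fm}^2 .
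\end{aligned} \tag{20}
$$

Eq. (15) also requires the shape of $G_E$. Lattice charge densities are roughly exponential [19], which corresponds to the dipole $G_E=(1+Q^2\langle r^2\rangle/12)^{-2}$. For this shape and $\lambda^2=\langle r^2\rangle/12$, an integration by parts reduces (15) to

$$
|\beta|\le(c-|g_1|)\sqrt{\frac{\langle r^2\rangle}{12}},\qquad
c=\frac32+\int_0^\infty dx\,e^{-x}\,\frac{1+\frac32x}{1+x^2}=2.637 . \tag{21}
$$

The value of $c$ follows from tabulated sine and cosine integrals. The resulting upper limits on $|\beta|$, in $\mathrm{GeV}^{-1}$, are collected in Table 1:

| Bound | $u,d$ (I) | $u,d$ (II) | $s$ (I) | $s$ (II) |
|---|---|---|---|---|
| Previous, eq. (1) | 4.14 | 4.53 | 3.10 | 3.41 |
| Radius only, eq. (16) | 2.55 | 2.86 | 1.91 | 2.15 |
| Dipole shape, eq. (21) | 2.22 | 2.48 | 1.66 | 1.87 |

**Table 1**

For set I, the allowed range of $\beta^2$ shrinks by a factor of 2.6 with the radius alone and by 3.5 with the dipole shape.

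Charm provides a test if we treat it as heavy, as in ref. [2]. The ratio of radiative to neutral pion widths is

$$
R_\gamma=8\pi\alpha f^2\,(\mu/g_1)^2\,(k/p_\pi)^3 .
$$

Current branching fractions [20] give $R_\gamma^0=0.546$ and $R_\gamma^+=0.052$. The corresponding momenta are $(k,p_\pi)=(137.0,\,42.6)$ and $(135.7,\,38.0)$ MeV. Hence $|\mu/g_1|=3.24\pm0.06$ and $0.86\pm0.11\ \mathrm{GeV}^{-1}$. For the usual root, in which the two amplitudes have opposite signs, the charm mass cancels in their difference and $|\beta/g_1|=4.1\pm0.1\ \mathrm{GeV}^{-1}$. With the radius of set I (II), eq. (16) then requires

$$
g_1^2\le0.34\ (0.38). \tag{22}
$$

The measured $D^{*+}$ width gives $g_1^2=0.325\pm0.007$ [5], just below this limit. The charm value $\beta\simeq2.3\ \mathrm{GeV}^{-1}$ saturates (21) for the larger radius and exceeds it by 9% for the smaller one. That excess is well within the expected $1/m_c$ corrections. These comparisons suggest, but do not prove, that the static coupling lies close to its ceiling.

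We can now limit the bottom meson widths. We use (2) with $m_b=4.8$ GeV and hyperfine splittings of 45.3, 45.5 and 49.4 MeV. We take $\beta>0$, as the small $D^{*+}$ radiative rate requires, and set $\delta_i=0$ as in ref. [2]. Table 2 lists the limits in keV for set I, with set II in parentheses, beside recent chiral predictions:

| Width | Eq. (16) | Eq. (21) | Ref. [7] | Ref. [8] |
|---|---|---|---|---|
| $\Gamma(B^{*+})$ | $\le0.59\ (0.75)$ | $\le0.44\ (0.55)$ | $0.50\pm0.25$ | $0.58\pm0.20$ |
| $\Gamma(B^{*0})$ | $\le0.19\ (0.23)$ | $\le0.15\ (0.18)$ | | $0.23\pm0.06$ |
| $\Gamma(B_s^{*})$ | $\le0.14\ (0.18)$ | $\le0.11\ (0.14)$ | $0.10\pm0.05$ | $0.04\pm0.03$ |

**Table 2**

The entries omit $1/N_c^2$ and $\Lambda_{QCD}/m_b$ corrections, each nominally 10% in amplitude. They also omit $\delta_i$. The loops of ref. [3] give

$$
\delta_{u,d}\simeq-\frac{g_1^2(m_K-m_\pi)}{24\pi f^2}\simeq-0.13\ \mathrm{GeV}^{-1},
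$$

which would lower the $B^{*+}$ limit by about 15% and raise the $B^{*0}$ limit by about 30%.

The cleanest comparison therefore uses $\mu_u-\mu_d=\beta$. The widths of ref. [8] correspond to $\beta=2.6\pm0.4\ \mathrm{GeV}^{-1}$, with errors added linearly. Eq. (1) leaves this whole interval open. For set I, eq. (16) removes its upper half, and eq. (21) leaves only its lower edge.

We close with the limitations of this work and some ways to remove them. Our result is one-sided and does not determine the widths. The inequalities rest only on assumptions (i) and (ii), but the nonstrange entries in the tables also depend on an estimated radius. A static lattice calculation of $G_E$ at the physical pion mass, or a dispersive representation like that of ref. [21], could be inserted directly into (15). The argument leading to (12) makes no essential use of an infinite quark mass. It should extend to a $4\times4$ density matrix for the pseudoscalar and vector states together, and so constrain the $1/m_Q$ corrections. It should also apply to excited doublets that are stable against strong decay.

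**Footnotes**

¹ The real world is reached by taking $2N/3$ copies of the nonstrange quark and $N/3$ copies of the strange quark. Either group may supply the $n$ flavors. Terms of order $1/nN$, such as those associated with the $\eta'$, count as $1/N^2$.

² Ref. [10] argued from the number of open channels that the continuum contributes positively to the Adler–Weisberger sum rule. Eq. (11) makes that argument precise and extends it to spin flip and finite momentum transfer. A related $1/N_c^2$ suppression is known in perturbation theory for the difference of the Gottfried and Adler sum rules [15].

**References**

[1] M. Wise, Phys. Rev. D45 (1992) R2188; G. Burdman and J. Donoghue, Phys. Lett. B280 (1992) 287; T.M. Yan et al., Phys. Rev. D46 (1992) 1148.

[2] P. Cho and H. Georgi, Phys. Lett. B296 (1992) 408. We follow the conventions of the preprint, HUTP-92/A043.

[3] J.F. Amundson et al., Phys. Lett. B296 (1992) 415.

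[4] H.Y. Cheng et al., Phys. Rev. D47 (1993) 1030.

[5] BaBar Collaboration, J.P. Lees et al., Phys. Rev. D88 (2013) 052003.

[6] F. Bernardoni, J. Bulava, M. Donnellan and R. Sommer, Phys. Lett. B740 (2015) 278; W. Detmold, C.J.D. Lin and S. Meinel, Phys. Rev. Lett. 108 (2012) 172003.

[7] B. Grinstein and J. Martin Camalich, arXiv:1509.05049.

[8] B. Wang, B. Yang, L. Meng and S.L. Zhu, arXiv:1905.07742.

[9] H.D. Li, C.D. Lü, C. Wang, Y.M. Wang and Y.B. Wei, JHEP 04 (2020) 023; B. Pullin and R. Zwicky, JHEP 09 (2021) 023.

[10] C.K. Chow and D. Pirjol, hep-ph/9512242.

[11] R. Dashen and M. Gell-Mann, Phys. Rev. Lett. 17 (1966) 340; S. Fubini, Nuovo Cim. A43 (1966) 475; S.R. Beane and T.J. Hobbs, arXiv:1512.00098.

[12] G. 't Hooft, Nucl. Phys. B72 (1974) 461; G. Veneziano, Nucl. Phys. B117 (1976) 519.

[13] M. Burkardt, hep-ph/0105324 and hep-ph/0309116; P.V. Pobylitsa, Phys. Rev. D66 (2002) 094002.

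[14] M. Diehl, T. Feldmann, R. Jakob and P. Kroll, Eur. Phys. J. C39 (2005) 1.

[15] D.J. Broadhurst, A.L. Kataev and C.J. Maxwell, Phys. Lett. B590 (2004) 76.

[16] V. Bernard, N. Kaiser and U.-G. Meissner, Nucl. Phys. A611 (1996) 429. For the corresponding inequality in the nucleon's periphery, see C. Granados and C. Weiss, JHEP 07 (2015) 170.

[17] E. Corrigan and P. Ramond, Phys. Lett. B87 (1979) 73.

[18] D. Bećirević, E. Chang and A. Le Yaouanc, arXiv:0905.3352, Table 3 (FAT-6 action).

[19] A.M. Green, J. Koponen, P. Pennanen and C. Michael, hep-lat/0105027.

[20] Particle Data Group, S. Navas et al., Phys. Rev. D110 (2024) 030001.

[21] S. Mutke, L.A. Heuser, I. Dax, B. Kubis and S. Leupold, arXiv:2603.11154.
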